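# A Short Construction of Strong End Sums

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two oriented open 3-manifolds can be joined at infinity. One runs a ray out to an end of each, deletes the interior of a regular neighborhood of each ray, and identifies the two resulting boundary planes. The outcome is an **end sum**. Countably many manifolds can be joined in the same way along a tree. The operation goes back to Gompf's work [4] on exotic $\mathbf R^4$'s. Its dependence on the rays in dimensions above three is studied in [2] and [3].

In dimension three rays can be knotted, and Myers showed how much this matters. Suppose the manifolds are irreducible and have finitely many ends, the tree is locally finite, and every end receives a ray. He proved that the rays can be changed, within their end-proper homotopy classes, so that the sum is "strong", is chiral, permits no permutation of its summands, and depends on the orientation of each of them. Uncountably many different sums arise in this way. This is Theorem 5.1 of [9]. We give a shorter proof of the full statement, which is Theorem 5.1 here as well. The appendix of [3] also treats sums of $\mathbf R^3$ with itself, but we know of no other proof of the general theorem.

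The original proof has three long parts. Each is replaced here by a short argument.

The first part shows that the ray exteriors are strongly aplanar. It occupies Sections 2–5 of [8], builds on work of Winters, and deals with infinite families of intersection curves. We arrange a surface with respect to just one distant frontier at a time, so that each step is finite. Arcs of intersection need no analysis. The disks which they cut out are squeezed against the boundary of one compact piece, and the frontier is then slid off them (Proposition 4.2).

The second part shows that the sum is non-degenerate. This is delicate for infinite trees, as an example in Section 3 of [9] based on [11] shows. Myers classifies the degenerate sums and avoids them by using tangles all of whose subtangles are excellent. We root the tree and observe that only the ray pointing toward the root needs individual control. It suffices to knot that ray first.

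The third part distinguishes the sums, using a uniqueness theorem for their summing planes (Section 4 of [9]). We instead recognize knot exteriors in the sum itself (Proposition 5.2). This requires isotopies only of compact tori.

Two basic ideas are retained from Myers: knotting the rays layer by layer with excellent arcs, and labelling the layers by chiral knot exteriors. See [8], [9], and Section 2 of [10]. Lemma 3.2 and the triviality criterion in the proof of Proposition 4.1 are versions of Lemmas 1.3 and 1.1 of [8], and are proved here. Apart from classical facts, we quote only the existence of excellent arcs in compact 3-manifolds [7], which the original proof also takes as given. The results of [9] on uniqueness of decompositions and on end-prime manifolds are neither used nor reproved.

## 2. Preliminaries

In this section we fix terminology and collect the compact 3-manifold topology that we need. General references are [5] and [6].

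Everything is PL, 3-manifolds are orientable, surfaces are two-sided, and isotopies are ambient. We write $\operatorname{int}$ for manifold interior, and $\operatorname{Int}$, $\operatorname{Fr}$, $\operatorname{Cl}$ for topological interior, frontier and closure. A set is **bounded** if its closure is compact. A map is **end-proper** if compact sets have compact preimages. A submanifold $S$ of $N$ is **proper** if it is a closed subset and $S\cap\partial N=\partial S$. **Rays** and **halfspaces** are end-properly embedded copies of $[0,\infty)$ and $\mathbf R^2\times[0,\infty)$.

A proper plane is **trivial** if it bounds a halfspace. Two planes are **parallel** if they cobound an end-proper $\mathbf R^2\times[0,1]$. A plane parallel to a boundary component is **$\partial$-parallel**. By a **partial plane** we mean a simply connected, non-compact surface whose boundary is not empty.

Let $V$ be an irreducible 3-manifold bounded by planes.

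- $V$ is **aplanar** if its non-trivial proper planes are all $\partial$-parallel.
- $V$ is **strongly aplanar** if, in addition, every proper surface whose components are partial planes lies in some collar on $\partial V$.
- $V$ is **anannular at infinity** if there are arbitrarily large compact sets $L$ such that all proper incompressible annuli in $V-L$ are $\partial$-parallel in $V-L$.

Let $\Gamma$ be a locally finite tree. Suppose each vertex $v_i$ carries an oriented open 3-manifold $M_i$ containing disjoint rays, one for each edge at $v_i$. Deleting the interiors of disjoint regular neighborhoods of these rays leaves the **summand** $V_i$. The **end sum** $M$ is formed by gluing, for each edge, the two corresponding boundary planes so that the orientations agree. The images of these planes are the **summing planes**. Any two such gluing maps are isotopic, so their choice is immaterial.

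The sum is **non-degenerate** if no summing plane is trivial and no two are parallel. It is **strong** if it is non-degenerate and every $V_i$ is irreducible, strongly aplanar, and anannular at infinity.

Call a subspace **injective** if the inclusion of each of its components is injective on fundamental groups. For surfaces other than spheres this is the same as incompressibility, by the loop theorem. We use three standard facts.

**Gluing.** Let a proper surface without sphere components split $N$ into pieces, and suppose it is injective in the adjacent pieces. Then the pieces are injective in $N$. If they are irreducible, so is $N$.

**Deletion.** Let $N'$ be a 3-dimensional submanifold of an irreducible $N$. If each component of $N-N'$ is unbounded or meets $\partial N$, then $N'$ is irreducible. Indeed, no such component can lie in a ball in $\operatorname{int}N$.

**Pushes.** Let $N$ be irreducible, and let $\Sigma$ be a proper injective surface with no simply connected component. Let $S$ be a proper surface meeting $\Sigma$ transversely in a compact set. If some circle of $S\cap\Sigma$ bounds a disk in $S$, then an innermost such disk, together with a disk in $\Sigma$, bounds a ball. The rest of $\Sigma$ lies outside this ball, since each of its components carries an essential loop. Moving $S$ across the ball is a **disk push**. Similarly, suppose an annulus in $S$ is parallel to an annulus in $\Sigma$ across a solid torus which otherwise misses $\Sigma$. Moving $S$ across it is an **annulus push**.

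A push is supported near the ball or solid torus. It removes at least one circle from $S\cap\Sigma$ and adds nothing, so every sequence of pushes terminates. Before pushing we always make $S$ transverse to $\Sigma$ by a small isotopy.

We call a compact, connected 3-manifold other than a ball **excellent** if it is irreducible, its boundary is non-empty and incompressible, and all its proper incompressible annuli and tori are $\partial$-parallel. The following is the case of one arc in Theorem 1.1 of [7].

**Proposition 2.1.** *Let $Y$ be a compact, connected, orientable 3-manifold with no sphere in its boundary. Every proper arc in $Y$ is homotopic, with endpoints fixed, to a proper arc whose exterior is excellent.* ∎

We also use the exteriors of the $(2,q)$ torus knots, for odd $q\ge3$. The following properties are classical; see [1] and [6]. These exteriors are pairwise non-homeomorphic. Each is irreducible, has incompressible boundary, and admits no orientation reversing homeomorphism. Every incompressible torus in one of them is $\partial$-parallel.

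**Lemma 2.2.** *Let $Y$ be a compact irreducible 3-manifold, and let $O$ be an open subset such that $O\cap\partial Y$ contains no sphere. Let $\mathcal D$ be a finite union of disjoint proper disks whose boundaries bound disks in $O\cap\partial Y$. Then an isotopy fixed on $\partial Y$ carries $\mathcal D$ into $O$.*

*Proof.* Each disk of $\mathcal D$ cuts off a ball meeting $\partial Y$ in the corresponding disk of $O\cap\partial Y$. Any two of the latter disks are nested or disjoint, and so the same holds for the balls. Flatten each maximal ball toward its disk in $\partial Y$. ∎

## 3. Layered Summands

In this section and the next, $U$ is a connected, irreducible open 3-manifold with finitely many ends. We are given disjoint rays $\beta_1,\dots,\beta_\nu$ in $U$, with at least one going to each end. We construct new rays and study the annuli in their exterior.

Choose compact, connected 3-manifolds $K_0,K_1,\dots$ with union $U$ and $K_n\subseteq\operatorname{int}K_{n+1}$, such that:

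1. $U-\operatorname{int}K_n$ has exactly one component for each end, and no others;
2. each of these components has connected boundary of positive genus;
3. each ray starts in $\operatorname{int}K_n$ and meets $\partial K_n$ once, transversely.

To obtain $K_n$, begin with a large compact, connected polyhedron which separates the ends and contains the initial points of the rays. Add each ray up to its last point in the polyhedron. Take a regular neighborhood meeting each ray in an initial arc, and add the bounded complementary components. Finally attach 1-handles missing the rays to achieve (2).

Each component $Y$ of $K_{n+1}-\operatorname{int}K_n$ has two boundary components. It is crossed in one arc by each ray going to its end. Inside a ball in $\operatorname{int}Y$ which misses the rays, choose a copy $Q$ of the exterior of a $(2,q)$ torus knot. We call $Q$ a **marker** and $\partial Q$ a **marker torus**. The values of $q$ will be specified in Section 5.

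Now replace the arcs in $Y$ one at a time, in the order of their indices. Apply Proposition 2.1 to the first arc in $Y-\operatorname{int}Q$. Apply it to each later arc in the exterior, in $Y-\operatorname{int}Q$, of the arcs already replaced. By general position we may assume that the later arc lies in this exterior. No boundary spheres occur, by (2). The homotopies fix endpoints and stay in their own $Y$, so together they form an end-proper homotopy of the rays.

Discard the parts of the new rays in $\operatorname{int}K_0$. Let $H_1,\dots,H_\nu$ be thin regular neighborhoods in $U-\operatorname{int}K_0$ of what remains, missing the markers and meeting each $Y$ in regular neighborhoods of the arcs. Then $H_p$ is a halfspace meeting $K_0$ in a disk of $\partial H_p$. It is a regular neighborhood in $U$ of a slightly shortened ray, which is end-properly homotopic to $\beta_p$. Put
$$V=\operatorname{Cl}\Big(U-\bigcup_p H_p\Big),\qquad V^+=\operatorname{Cl}(U-H_1),\qquad C_n=K_n\cap V,\qquad F_n=\operatorname{Fr}_V C_n.$$
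Thus $C_0=K_0$. Each $C_n$ is connected and meets each plane of $\partial V$ in a disk.

A component of some $F_n$ is a **face**. Every face has positive genus. A component of $C_n-\operatorname{Int}C_m$, where $m<n$, is a **block**. Its boundary consists of a bottom face in $F_m$, a top face in $F_n$, and one or more **side annuli** in $\partial V$ joining them. A block with $n=m+1$ is a **layer**. Each layer is the union, along a marker torus, of a marker and an excellent manifold which we call its **core**. The other boundary component of the core has genus at least two.

**Lemma 3.1.**

1. *$V$, the $C_n$, and the blocks are irreducible. So is $V-L$ for every compact, connected $L$ meeting $\partial V$.*
2. *Each layer has incompressible boundary. The faces, side annuli, and marker tori are injective in $V-\operatorname{Int}C_0$.*
3. *The open annulus $\partial H_1-C_0$ is injective in $V^+-C_0$.*

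*Proof.* (1) Apply deletion, first to $V\subseteq U$ and then to the other manifolds as subsets of $V$.

(2) By gluing, the core of a layer $X$ is injective in $X$. Hence so are $\partial X$ and the marker torus. The faces and side annuli of $X$ are injective in $\partial X$, because none has a disk as a complementary component. Now glue the layers along the faces.

(3) In the end containing $H_1$, the arcs of the first ray were replaced first. So the layers of $V^+$ in this end also have excellent cores, and the proof of (2) applies to them. ∎

**Lemma 3.2.** *Let $A$ be a proper incompressible annulus in a block $X$, with $\partial A$ disjoint from every $\partial F_k$. Then $A$ is parallel in $X$ to an annulus $A'\subseteq\partial X$. If $F$ is the top or bottom face of $X$, any such $A'$ satisfies the following.*

(i) *If $\partial A$ misses $F$, then so does $A'$.*

(ii) *If exactly one circle $c$ of $\partial A$ lies in $F$, then $A'\cap F$ is the unique annulus $G(c)\subseteq F$ joining $c$ to a component of $\partial F$.*

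(iii) *If $\partial A\subseteq F$, then $A'\subseteq F$.*

*Proof.* We check (i)–(iii) first. An annulus cannot contain a face, which gives (i). The boundary circles of the two faces are essential in $\partial X$, so those lying in $A'$ cut it into annuli. Hence in (ii) the part of $F$ on one side of $c$ is an annulus, namely $A'\cap F$. The other part has positive genus, which gives uniqueness. In (iii) a side annulus meeting $A'$ would lie in $A'$. Then $A'$ would meet the opposite face, contrary to (i).

Let $\Sigma$ be the union of the marker tori and the intermediate faces in $X$. Then $A\cap\Sigma$ consists of circles. Push $A$ until no push is possible. Now $\Sigma$ cuts $A$ into successive incompressible annuli $A_1,\dots,A_r$, and those in cores are $\partial$-parallel there.

If $A$ met a marker torus, an adjacent $A_j$ in the core would be parallel into that torus and could be pushed. So each $A_j$ lies in a core, and is parallel across a solid torus $\Omega_j$ in that core into the boundary of its layer. By (iii), no $A_j$ has both boundary circles on one face of $\Sigma$, since it could then be pushed. Thus the $A_j$ lie in distinct, consecutive layers.

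By (i) and (ii), $\Omega_j\cap\Sigma$ is the union of the annuli $G(c)$ for the circles $c$ of $\partial A_j\cap\Sigma$. So consecutive $\Omega_j$ meet exactly in such an annulus, and $\bigcup\Omega_j$ is a parallelism from $A$ into $\partial X$. ∎

**Corollary 3.3.** *For each $m$, every proper incompressible annulus in $V-C_m$ is $\partial$-parallel there. Hence $V$ is anannular at infinity.*

*Proof.* The two boundary circles are essential in the open annuli $\partial V-C_m$, so they can be isotoped off the $\partial F_k$. The annulus then lies in a block with bottom face in $F_m$, and misses both faces of that block. By Lemma 3.2(i) it has a parallelism which also misses both faces. ∎

## 4. Planes and Partial Planes

In this section we show that $V$ is strongly aplanar.

Both proofs follow one plan. For any sufficiently large $a$, we put the given surface in good position with respect to a single $F_n$, $n>a$, by an isotopy with compact support in $V-C_a$. We then repeat, taking the next $C_a$ large enough to contain this $F_n$ and this support. The successive supports are disjoint and leave every compact set. So the steps combine into one isotopy, after which the surface is in good position with respect to infinitely many $F_n$. We refer to this as **iterating**.

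**Proposition 4.1.** *$V$ is aplanar.*

*Proof.* Let $P$ be a non-trivial proper plane. For a compact set $L$, a **cap outside $L$** is a disk $D'\subseteq(\operatorname{int}V)-L$ such that $D'\cap P=\partial D'$ and the disk $D\subseteq P$ bounded by $\partial D'$ contains $P\cap L$.

*Step 1: There is an $L$ with no cap outside it.* Otherwise choose successively caps $D_k'$ outside $C_k\cup B_1\cup\dots\cup B_{k-1}$, where $B_j$ is the ball bounded by $D_j\cup D_j'$. Since $P-D_k$ is connected and unbounded, $B_k\cap P=D_k$. Pass to a subsequence in which all $B_k$ abut $P$ from the same side.

The connected set $B_k-P$ then meets $B_{k+1}$ and misses its boundary. So $B_k\subseteq B_{k+1}$, and $\operatorname{Cl}(B_{k+1}-B_k)$ is a product of a disk and an interval, running from $D_k'$ to $D_{k+1}'$. Hence $\bigcup B_k$ is a copy of $\mathbf R^2\times[0,\infty)$ with boundary $P$. It is closed because the caps leave every compact set. So $P$ is trivial, a contradiction.

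*Step 2: One frontier.* Fix $L$ as in Step 1, and let $C_a$ contain $L$ and meet $P$. Choose a disk $Z\subseteq P$ containing $P\cap C_a$, and choose $n$ with $C_a\cup Z\subseteq\operatorname{Int}C_n$. By Lemma 3.1 the manifold $N=V-(C_a\cup Z)$ is irreducible and $F_n$ is injective in it. Push $P-Z$ in $N$ with respect to $F_n$ until no push is possible.

Every circle of $P\cap F_n$ now surrounds $Z$ in $P$, and there is at least one. All are essential in $F_n$, since an innermost disk on $F_n$ would be a cap outside $L$. Suppose there were two or more. The annulus of $P$ between the two nearest $Z$ would lie in a block, with its boundary in the bottom face. Lemma 3.2(iii) would then provide another push. So $P\cap F_n$ is a single circle, essential in $F_n$. The isotopy fixes $L$, so at every stage there is no cap outside $L$.

*Step 3: The parallelism.* By iterating, we may assume that $P\cap F_{n_k}$ is a single essential circle $c_k$ for some sequence $n_1<n_2<\cdots$. Then $P\cap C_{n_k}$ is a disk. Apply Lemma 3.2 to the annulus of $P$ between $c_k$ and $c_{k+1}$. We obtain a parallelism $\Omega_k$ bounded by this annulus, $G(c_k)$, $G(c_{k+1})$, and a side annulus. Consecutive side annuli meet, so all of them lie in one plane $E$ of $\partial V$.

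The sphere $(P\cap C_{n_1})\cup G(c_1)\cup(E\cap C_{n_1})$ bounds a ball $\Omega_0$ in $C_{n_1}$. Give $\Omega_0,\Omega_1,\dots$ in turn product structures running from $E$ to $P$ and agreeing on the $G(c_k)$. Their union is an end-proper $\mathbf R^2\times[0,1]$ bounded by $E$ and $P$. ∎

**Proposition 4.2.** *Every proper surface $\mathcal P$ in $V$ whose components are partial planes lies in an end-proper collar on $\partial V$.*

*Proof.* Fix an end-proper collar $\partial V\times[0,1]$ which meets each $F_n$ in $\partial F_n\times[0,1]$, and put $O=\partial V\times[0,1)$. It is enough to isotop $\mathcal P$ into $O$, since we can then pull the collar back.

*Step 1: One frontier.* Let $a$ be given. Only finitely many components $P$ of $\mathcal P$ meet $C_a$. In each choose a compact, connected polyhedron containing $P\cap C_a$ and a point of $\partial P$. Let $Z$ be the union of these polyhedra, and let $N=V-(C_a\cup Z)$. By Lemma 3.1, $N$ is irreducible.

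A circle in $(\operatorname{int}\mathcal P)-Z$ bounds a disk in $\operatorname{int}\mathcal P$. This disk misses $Z$, because every component of $Z$ reaches $\partial\mathcal P$. So disk pushes in $N$ can remove all circles of intersection of $\mathcal P$ with any finite union of faces in $N$. This remains true after any isotopy with compact support in $N$.

Choose $n$ with $C_a\cup Z\subseteq\operatorname{Int}C_n$, and remove all circles from $\mathcal P\cap(F_n\cup F_{n+1})$. Only arcs remain, so $\mathcal P$ meets each layer between $F_n$ and $F_{n+1}$ in finitely many disks. By Lemma 3.1(2), their boundaries bound disks in the boundary of the layer.

Let $F^*$ be the compact surface $F_n-O$. A small isotopy with compact support in $N$ moves $F^*$ into the interiors of these layers. Let $g$ be its final homeomorphism. In each of these layers apply Lemma 2.2, taking the open set to be the complement of $g(F^*)$. This moves $\mathcal P$ off $g(F^*)$. Now apply $g^{-1}$, after which $\mathcal P$ misses $F^*$. Remove the circles of $\mathcal P\cap F_n$ once more. Since pushes add no intersections, $\mathcal P\cap F_n$ now consists of arcs in $O$.

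*Step 2: The collar.* By iterating, we may assume that this holds for infinitely many $F_n$. These surfaces cut $V$ into compact irreducible pieces $Y$, of which one is a $C_n$ and the others are blocks. Each $\mathcal P\cap Y$ is a finite union of disks with boundary in $O\cap\partial Y$.

The components of $O\cap\partial Y$ are open disks if $Y=C_n$. Otherwise they are open annular neighborhoods of the side annuli. In both cases they are injective in $Y$, so the boundaries of our disks bound disks in $O\cap\partial Y$. Lemma 2.2 moves $\mathcal P\cap Y$ into $O$ while fixing $\partial Y$. These isotopies fit together to move $\mathcal P$ into $O$. ∎

## 5. Strong End Sums

We now assemble the summands and prove Myers' theorem.

**Theorem 5.1.** *Let $\Gamma$ be a countable, locally finite tree with at least two vertices. For each vertex $v_i$ let $M_i$ be a connected, oriented, irreducible open 3-manifold with finitely many ends. In $M_i$ let disjoint rays $\gamma_{i,j}$ be given, one for each edge $e_j$ at $v_i$, with at least one going to each end. Let $\gamma$ be the union of all the rays.*

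(a) *There is an embedded family of rays $\gamma'$, end-properly homotopic to $\gamma$, whose end sum $M$ along $\Gamma$ is strong.*

(b) *One can arrange in addition that every homeomorphism of $M$ preserves orientation, that none carries a summing plane to a different summing plane or a summand to a different summand, and that reversing the orientation of any one summand gives a sum $M^*$ not homeomorphic to $M$.*

(c) *The choices of $\gamma'$ satisfying* (a) *and* (b) *yield uncountably many homeomorphism types of $M$.*

The construction is as follows. Fix an edge $e_0$ of $\Gamma$. At each vertex, number the rays so that the first belongs to the edge leading toward $e_0$. At the two endpoints of $e_0$, this edge is $e_0$ itself. Fix an infinite set $J$ of odd integers $q\ge3$. Carry out Section 3 in every $M_i$, using a different $q\in J$ for each of the countably many markers.

We obtain rays $\gamma'$ and summands $V_i$ with exhaustions $\{C_{i,n}\}$. Choose the gluing maps so that $C_{i,n}\cap E=C_{j,n}\cap E$ for all $n$ whenever $E=V_i\cap V_j$ is a summing plane.

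Each marker lies in a ball of some $M_i$, and $M_i$ deformation retracts onto $V_i$. So every marker torus is compressible in $M$. The theorem follows from the next result, which shows that these tori can nevertheless be recognized near infinity. It holds for any orientations of the $M_i$.

**Proposition 5.2.**

1. *For each $i$ there is a compact $L\subseteq M$ such that all the marker tori of $V_i$ lie in $M-L$ and are incompressible there.*
2. *Each compact $L\subseteq M$ lies in a compact $L'$ with the following property. If a torus $T\subseteq M-L'$ is incompressible in $M-L$ but compressible in $M$, then $T$ is isotopic in $M$ to a marker torus. The isotopy fixes every summing plane which $T$ misses.*

*Proof of Theorem 5.1.* (a) By Sections 3 and 4 only non-degeneracy remains. If it fails, some summand $V_i$ lies in an end-proper copy $N$ of $\mathbf R^2\times[0,\infty)$ or $\mathbf R^2\times[0,1]$. Take $L$ from Proposition 5.2(1). The set $L\cap N$ lies in a compact subset of $N$ whose complement in $N$ has trivial or infinite cyclic fundamental group. This complement contains all but finitely many marker tori of $V_i$. Those tori cannot be incompressible in $M-L$, a contradiction.

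For the other two parts, let $h:M\to M'$ be a homeomorphism between any two sums constructed as above. We claim:

$(*)$ *For each $i$ and all but finitely many markers $Q$ of $V_i$, the image $h(Q)$ is isotopic to a marker of $M'$, by an isotopy fixing every summing plane which $h(Q)$ misses.*

Take $L$ from Proposition 5.2(1), and apply Proposition 5.2(2) to $h(L)$. The tori $h(\partial Q)$ leave every compact set, so all but finitely many are isotopic to marker tori. A torus bounds at most one compact submanifold of $M'$, so the isotopy carries $h(Q)$ to the marker. This proves $(*)$.

(b) Let $M'=M$. Distinct markers are not homeomorphic, so the isotopy in $(*)$ returns $h(Q)$ to $Q$. Since $Q$ has no orientation reversing homeomorphism, $h$ preserves orientation.

Suppose $h(E)=E'$ for summing planes $E$ and $E'$. In each summand choose a marker $Q$ satisfying $(*)$. Then $h(Q)$ misses $E'$, so it lies on the same side of $E'$ as $Q$. Consequently two summands are on the same side of $E$ exactly when they are on the same side of $E'$. An edge of a tree is determined by the partition of the vertices which it induces. Hence $E'=E$, and $h$ preserves each side of $E$. If $h(V_i)=V_j$, we apply this to a plane of $\partial V_i$ and find that $j=i$.

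Now let $M'=M^*$. Again the isotopy in $(*)$ carries $h(Q)$ to the copy of $Q$ in $M^*$. Taking $Q$ in an unchanged summand shows that $h$ preserves orientation. Taking $Q$ in the reversed summand shows that $h$ reverses orientation. So no such $h$ exists.

(c) By $(*)$, sums built from sets $J$ and $J'$ can be homeomorphic only if $J\cap J'$ is infinite. Identify the odd integers $q\ge3$ with the vertices of an infinite rooted binary tree. The infinite paths from the root give uncountably many infinite sets $J$, any two of which have finite intersection. ∎

*Proof of Proposition 5.2.* Let $\Delta$ be a finite subtree containing $e_0$, and let $M_\Delta$ be the union of its summands. A **branch** is the closure of a component of $M-M_\Delta$. By gluing along planes, each branch is irreducible and is injective in $M$.

Let $L(\Delta,n)$ be the union of the $C_{j,n}$ for the finitely many vertices $v_j$ in or adjacent to $\Delta$. Let $\Sigma$ be the union of the open annuli $E-L(\Delta,n)$, where $E$ runs over the summing planes in $M_\Delta$. Then $\Sigma$ splits $M-L(\Delta,n)$ into pieces of two kinds:

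- $V_i-C_{i,n}$, where $v_i\in\Delta$;
- $W-C_{j,n}$, where $W$ is a branch and $V_j$ is its summand containing $\partial W$.

All the pieces are irreducible, by deletion. We claim that $\Sigma$ is injective in them. For the first kind this follows from Lemma 3.1(2).

For the second kind, use the notation of Section 3 in $M_j$. Since $\Delta$ contains $e_0$, our numbering of the rays gives $\partial W=\partial H_1$. Each other plane $\partial H_p$ of $\partial V_j$ bounds the part $W_p$ of $W$ lying beyond it. By the Tietze extension theorem there is a retraction $r_p:W_p\to\partial H_p\cong\mathbf R^2$. Fix a metric on $M$, and define $f:W\to V_j^+$ to be the identity on $V_j$ and
$$f(x)=\big(r_p(x),\operatorname{dist}(x,\partial H_p)\big)\in\partial H_p\times[0,\infty)=H_p\qquad\text{for }x\in W_p.$$
The interior of $H_p$ misses $C_{j,0}$. So $f$ maps $W-C_{j,n}$ into $V_j^+-C_{j,0}$, and it is the identity on $\partial W$. The claim now follows from Lemma 3.1(3).

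By gluing, $M-L(\Delta,n)$ is irreducible and the pieces are injective in it. Statement (1) follows from Lemma 3.1(2) on taking $L=L(\Delta,0)$ with $v_i\in\Delta$.

For (2), choose $\Delta$ and $n$ so that $L$ lies in both $\operatorname{Int}M_\Delta$ and $L'=L(\Delta,n)$. Push $T$ in $M-L'$ with respect to $\Sigma$ until no push is possible. A summing plane which $T$ misses also misses the boundary of each ball or solid torus used. Being connected and unbounded, it misses that ball or solid torus altogether, so it can be kept fixed.

If $T$ still met $\Sigma$, it would be cut into incompressible annuli. One of these would lie in a piece of the first kind, and Corollary 3.3 would provide another push. So $T$ lies in a single piece. It cannot lie in a branch $W$. For $W\subseteq M-L$, so $T$ would be incompressible in $W$ and hence in $M$. Thus $T\subseteq V_i-C_{i,n}$ for some $v_i\in\Delta$.

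Finally push $T$, in the interior of this manifold, with respect to the union of its faces and marker tori until no push is possible. As in the proof of Lemma 3.2, $T$ then misses the marker tori. It also misses the faces. Otherwise the core just beyond the outermost face met by $T$ would contain an annulus of $T$ with both boundary circles on that face, and Lemma 3.2(iii) would provide a push. So $T$ lies in a core or a marker, and is $\partial$-parallel there. In either case the only torus in the boundary is a marker torus, and $T$ is isotopic to it within $\operatorname{int}V_i$. ∎
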